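\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
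\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\title{Local Langlands correspondence on eigenvarieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johansson, Newton and Sorensen on local-global compatibility away from $p$ on the eigenvariety of a definite unitary group. We work in the Banach space of $p$-adic automorphic forms, where the density of the locally constant functions replaces the geometry of the eigenvariety. We also show that the theorem holds without semisimplification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Emerton's description of the completed cohomology of modular curves \cite{Em11} requires a local Langlands correspondence at the primes $\ell\neq p$ which varies in $p$-adic families. For $\GL_n$ such a correspondence was conjectured by Emerton and Helm \cite{EH14}, and its construction was completed by Helm and Moss \cite{HM18}. One expects to find it in the families of automorphic forms carried by eigenvarieties. Paulin \cite{Pau11} studied this for the eigencurve, and Johansson, Newton and Sorensen \cite{JNS} did so for definite unitary groups. The purpose of this paper is to give a simpler proof of the main theorem of \cite{JNS}. We begin with the notation needed to state it.

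Let $p>2$ be a prime and $F/F^+$ a CM extension, unramified at all finite places. Let $U_{/F^+}$ be a definite unitary group in $n$ variables for $F/F^+$, quasi-split at all finite places. Fix a finite set $\Sigma$ of finite places of $F^+$, all split in $F$, which contains the places above $p$, and let $\Sigma_0$ consist of the $v\in\Sigma$ prime to $p$. For $v\in\Sigma$ we identify $U(F_v^+)$ with $\GL_n(F_{\tilde v})$ by choosing a place $\tilde v|v$. Tame levels will be $K^p=K_{\Sigma_0}K^\Sigma$, with $K^\Sigma$ a fixed product of hyperspecial subgroups.

Let $E/\Q_p$ be a large enough finite extension, with integers $\OO$ and residue field $k$. Let $\bar r:\Gal_F\to\GL_n(k)$ be absolutely irreducible and automorphic of tame level $K^p$, with associated maximal ideal $\m$ of the Hecke algebra. The deformation ring $R_{\bar r}$ acts on the space of $p$-adic automorphic forms $\hat S(K^p,E)_\m$. A point $x$ of $X_{\bar r}=\Spf(R_{\bar r})^{\mathrm{rig}}$ gives a prime ideal $\p_x\subset R_{\bar r}$ and a Galois representation $r_x$. If $x$ is $E$-rational and $v\in\Sigma_0$, we let $\pi_{x,v}$ be the absolutely irreducible smooth representation of $\GL_n(F_{\tilde v})$ over $E$ with
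\begin{equation}\label{pix}
\WD(r_x|_{\Gal_{F_{\tilde v}}})^{F\text{-}ss}\simeq\rec(\pi_{x,v}\otimes|\det|^{(1-n)/2}),
\end{equation}
where $\rec$ is the correspondence of \cite{HT01}. Following \cite{JNS}, we call $r_x$ \emph{strongly generic} at $v$ if the irreducible constituents $\rho_1,\ldots,\rho_t$ of $\WD(r_x|_{\Gal_{F_{\tilde v}}})^{ss}$ over $\bar\Q_p$ satisfy $\rho_i\not\simeq\rho_j\otimes\epsilon$ for $i\neq j$. Here $\epsilon$ is the cyclotomic character.

The points of the eigenvariety $Y(K^p,\bar r)$ are certain pairs $y=(x,\delta)$, with $\delta$ a continuous character of the diagonal torus of $U(F^+\otimes\Q_p)$, cf.\ section \ref{ev}. We write $J_B^\delta$ for the $\delta$-eigenspace of Emerton's Jacquet functor.

\begin{thm}[{\cite[Thm.~1.1]{JNS}}]\label{main}
Let $y=(x,\delta)\in Y(K^p,\bar r)(E)$, and assume $r_x$ is strongly generic at all $v\in\Sigma_0$. Then
$$
V_y:=\varinjlim_{K_{\Sigma_0}}J_B^\delta\big(\hat S(K^p,E)_\m[\p_x]^{\an}\big)
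$$
is an admissible representation of $\prod_{v\in\Sigma_0}\GL_n(F_{\tilde v})$ of finite length $m_y\geq1$, and its semisimplification is $(\otimes_{v\in\Sigma_0}\pi_{x,v})^{\oplus m_y}$.
\end{thm}

Like the original proof, ours shows at an arbitrary point that $V_y$ has finite length and that its constituents have the expected supercuspidal support (Proposition \ref{general}). It also applies to the whole $\p_x$-torsion, with no condition at $p$. With an additional local argument this gives a stronger statement.

\begin{thm}\label{semisimple}
Let $x\in X_{\bar r}(E)$, and assume $r_x$ is strongly generic at all $v\in\Sigma_0$. Then $\varinjlim_{K_{\Sigma_0}}\hat S(K^p,E)_\m[\p_x]$ is a direct sum of copies of $\otimes_{v\in\Sigma_0}\pi_{x,v}$. In particular $V_y\simeq(\otimes_{v\in\Sigma_0}\pi_{x,v})^{\oplus m_y}$ in Theorem \ref{main}.
\end{thm}

The introduction of \cite{JNS} asks whether $V_y$ is semisimple at generic points, and that paper proves it when all the $\pi_{x,v}$ are supercuspidal. Theorem \ref{semisimple} settles the strongly generic case. We do not revisit the complements in \cite{JNS} concerning the value of $m_y$ and the occurrence of a generic constituent at Iwahori level.

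Let us compare the two proofs of Theorem \ref{main}. Both use the elements $f_\tau$ of the Bernstein center which act on an irreducible representation by the trace of a Weil group element $\tau$ on its parameter. These are due to Chenevier \cite{Che20} and Scholze \cite{Sch13}, and we take from \cite{JNS} the plan of computing their action on $V_y$. In \cite{JNS} the action is first computed at classical points of non-critical slope, using Emerton's classicality theorem and multiplicity one for $U$. It is then propagated over the eigenvariety. That step uses the accumulation of classical points, the reducedness of the eigenvariety, its structure over weight space, a generic freeness lemma, and Weil--Deligne representations over affinoids. Finite length is obtained from conductors and new vectors. None of these ingredients is needed below. All we use about the eigenvariety is its construction, which tells us that $V_y$ is nonzero and admissible.

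The method has close relatives. Varma \cite{Var14} carries identities between Galois traces and the Bernstein center through $p$-adic congruences, to prove local-global compatibility for regular algebraic cusp forms on $\GL_n$. Hevesi \cite{Hev26} does this for torsion classes, up to a nilpotent ideal, and deduces a finite length statement modulo $p$. Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS} find the infinitesimal characters of Hecke eigenspaces in completed cohomology by checking an identity on a dense subspace and then specializing. Proposition \ref{fam} is an easy instance of the same principle, and our contribution is to observe that it suffices for Theorem \ref{main}. For a general theory of the correspondence in characteristic zero families see Disegni \cite{Dis20}.

The strategy is to interpolate \emph{before} taking the Jacquet module. Traces do not see the monodromy operator, so the expected eigenvalue of $f_\tau$ at $x$ is the value of the element $\tr r^{\univ}(\tau)$ of $R_{\bar r}$. The difference $f_\tau-\tr r^{\univ}(\tau)$ is therefore a continuous operator on $p$-adic automorphic forms. It kills the locally constant forms by classical local-global compatibility, and these are dense, so it is zero. Restricting to $V_y$ determines the supercuspidal support of every constituent. Only finitely many irreducible representations have that support, so admissibility forces finite length.

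Sections \ref{notation}, \ref{ev} and \ref{llc} fix notation and state the standard results we use. The density argument is in section \ref{traces}, and section \ref{pf} deduces Theorem \ref{main}. Section \ref{ss} proves Theorem \ref{semisimple} and plays no part in the proof of Theorem \ref{main}.

\section{Notation and terminology}\label{notation}

We identify $\bar\Q_p$ with $\C$ by a fixed field isomorphism, and put $V_\C=V\otimes_E\C$ (algebraic tensor product) for an $E$-vector space $V$. Let
$$
G=\Res_{F^+/\Q}U,\qquad H_v=\GL_n(F_{\tilde v}),\qquad H=\prod_{v\in\Sigma_0}H_v.
$$
From now on we write $K=\prod_{v\in\Sigma_0}K_v$ for the compact open subgroup $K_{\Sigma_0}$ of $H$, so that $K^p=KK^\Sigma$.

\subsection{Automorphic forms}

The space $G(\Q)\backslash G(\A_f)/K^p$ is profinite, and $\hat S(K^p,E)$ is the Banach space of continuous $E$-valued functions on it. For a compact open subgroup $K_p\subset G(\Q_p)$ the subspace $S(K_pK^p,E)$ of $K_p$-invariants is finite-dimensional. The union of these subspaces is the space of locally constant functions, which is dense. Since $G(\mathbb{R})$ is compact, there is a Hecke equivariant decomposition
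\begin{equation}\label{aut}
S(K_pK^p,E)_\C=\bigoplus_\pi\pi_f^{K_pK^p},
\end{equation}
where $\pi$ runs over the automorphic representations of $G(\A)$ with $\pi_\infty$ trivial, repeated according to their multiplicities.

\subsection{Hecke algebras and deformations}

Let $\T(K_pK^p)$ be the finite $\OO$-algebra of endomorphisms of $S(K_pK^p,E)$ generated by the spherical Hecke operators at the split places $v\notin\Sigma$. The algebra $\hat\T(K^p)=\varprojlim_{K_p}\T(K_pK^p)$ acts on $\hat S(K^p,E)$ by operators of norm at most one. One of its idempotents cuts out the summand
$$
\hat S_K:=\hat S(K^p,E)_\m.
$$
Applying this idempotent to the locally constant functions, we see that
\begin{equation}\label{dense}
\bigcup_{K_p}S(K_pK^p,E)_\m\ \text{ is dense in }\ \hat S_K.
\end{equation}

Let $R_{\bar r}$ be the ring of polarized deformations of $\bar r$ unramified outside $\Sigma$ used in \cite[\S2.5]{JNS}, and let $r^{\univ}:\Gal_F\to\GL_n(R_{\bar r})$ be the universal deformation. The ring $R_{\bar r}$ acts on $\hat S_K$ through a continuous homomorphism $R_{\bar r}\to\hat\T(K^p)_\m$, cf.\ \cite[Prop.~6.7]{Tho12}. For $w$ above a split place $v\notin\Sigma$, this homomorphism sends the characteristic polynomial of $r^{\univ}(\Frob_w)$ to the Hecke polynomial at $w$. The actions are compatible as $K$ shrinks. Thus
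$$
\hat S:=\varinjlim_K\hat S_K
$$
is a smooth representation of $H$ with $\hat S^K=\hat S_K$, and the actions of $H$, $G(\Q_p)$ and $R_{\bar r}$ on it commute.

\subsection{Galois representations}

Let $w\nmid p$ be a finite place of $F$ and let $L=F_w$, with Weil group $W_L$. For an irreducible smooth complex representation $\pi$ of $\GL_n(L)$, we denote by $\LL(\pi)$ the semisimplification of the representation of $W_L$ underlying $\rec(\pi\otimes|\det|^{(1-n)/2})$.

If $r$ is a continuous $p$-adic representation of $\Gal_L$, then
\begin{equation}\label{wd}
\tr r(\tau)=\tr(\tau|\WD(r))\qquad\text{for all }\tau\in W_L.
\end{equation}
Indeed, if $\WD(r)=(\tilde r,N)$, then $r(\tau)=\tilde r(\tau)\exp(cN)$ for a scalar $c$ \cite[4.2.1]{Tat79}. Both factors preserve the filtration by the $\ker N^i$, and the second is the identity on the graded pieces.

Our global input is local-global compatibility for classical forms, away from $p$ and up to semisimplification.

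\begin{thm}[{\cite[Thm.~2.3]{Gue11}, \cite[Thm.~6.5]{Tho12}}]\label{classical}
Let $\pi$ contribute to the $\m$-part of \eqref{aut}. There is a continuous representation $r_\pi:\Gal_F\to\GL_n(\bar\Q_p)$, unramified outside $\Sigma$, such that:
\begin{itemize}
\item[(1)] for $w$ above a split place $v\notin\Sigma$, the characteristic polynomial of $r_\pi(\Frob_w)$ is the Hecke polynomial of $\pi$ at $w$;
\item[(2)] for $v\in\Sigma_0$ we have $\WD(r_\pi|_{\Gal_{F_{\tilde v}}})^{ss}\simeq\LL(\pi_v)$.
\end{itemize}
\end{thm}

\section{Eigenvarieties}\label{ev}

Let $B\subset G(\Q_p)$ be the upper triangular Borel subgroup, $T$ the diagonal torus, and $\hat T$ the rigid space of continuous characters of $T$. By \cite[Thm.~0.5]{Em06b} and \cite[Prop.~2.3.2]{Em06a}, the dual of $J_B(\hat S_K^{\an})$ is the space of global sections of a coherent sheaf on $\hat T$. With its $R_{\bar r}$-action it defines a coherent sheaf $\M_K$ on $X_{\bar r}\times\hat T$, whose support is by definition $Y(K^p,\bar r)$.

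The dual of the fiber of $\M_K$ at an $E$-point $y=(x,\delta)$ is the corresponding eigenspace in $J_B(\hat S_K^{\an})$, cf.\ \cite[Prop.~2.3.3]{Em06a} and \cite[Prop.~3.7]{BHS17}. By \cite[Prop.~3.4.9]{Em06b} this eigenspace is
\begin{equation}\label{fiber}
J_B^\delta(\hat S_K[\p_x]^{\an})=\big(\hat S_K[\p_x]^{\an}\big)^{N_0,\,T^+=\delta}.
\end{equation}
Here $N_0$ is a compact open subgroup of the unipotent radical of $B$, and the monoid $T^+=\{t\in T:tN_0t^{-1}\subset N_0\}$ acts by Hecke operators. Thus \eqref{fiber} is finite-dimensional, and it is nonzero exactly when $y\in Y(K^p,\bar r)$.

\begin{lem}\label{adm}
For $y=(x,\delta)\in Y(K^p,\bar r)(E)$, the space $V_y$ is a nonzero admissible $H$-subrepresentation of $\hat S[\p_x]$.
\end{lem}

\begin{proof}
The right side of \eqref{fiber} is cut out of $\hat S_K[\p_x]$ by conditions on the $G(\Q_p)$-orbit of a vector. These conditions do not depend on $K$. They are preserved by $H$, which acts by isometries commuting with $G(\Q_p)$. So the union $V_y$ of the spaces \eqref{fiber} is $H$-stable, and $V_y^K$ is the space \eqref{fiber}.
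\end{proof}

\section{The local Langlands correspondence and the Bernstein center}\label{llc}

In this section $L=F_{\tilde v}$ with $v\in\Sigma_0$, and representations are complex. Let $\sigma=\sigma_1\otimes\cdots\otimes\sigma_t$ be an irreducible supercuspidal representation of a standard Levi subgroup $M$ of $\GL_n(L)$, and let $I(\sigma)$ be its normalized parabolic induction. We use the following facts.
\begin{itemize}
\item[(L1)] $I(\sigma)$ has finite length, and its semisimplification depends only on the multiset $\{\sigma_i\}$. Each irreducible smooth $\pi$ is a constituent of $I(\sigma)$ for exactly one such multiset, its supercuspidal support \cite[\S2]{BZ77}.
\item[(L2)] $I(\sigma)$ is irreducible if $\sigma_i\not\simeq\sigma_j\otimes|\det|$ for all $i\neq j$ \cite[Thm.~4.2]{BZ77}.
\item[(L3)] $\rec$ is compatible with twisting by characters, and it matches supercuspidal representations bijectively with irreducible representations of $W_L$. If $\pi$ has supercuspidal support $\{\sigma_i\}$, then $\LL(\pi)=\bigoplus_i\rec(\sigma_i)\otimes|\cdot|^{(1-n)/2}$ \cite[\S VII.2]{HT01}.
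\end{itemize}

The Bernstein center $\ZZ$ is the ring of endomorphisms of the identity functor on smooth representations of $\GL_n(L)$. An element $z\in\ZZ$ acts on an irreducible $\pi$ by a scalar $z(\pi)$. On the $K_v$-invariants of any smooth representation it acts as the element $z*e_{K_v}$ of the Hecke algebra $\HH(K_v)=\C[K_v\backslash\GL_n(L)/K_v]$, so as a \emph{finite} linear combination of double coset operators.

\begin{thm}[{Bernstein, \cite[Thm.~2.13]{BD84}}]\label{bernstein}
The map $z\mapsto(\pi\mapsto z(\pi))$ identifies $\ZZ$ with the ring of functions $\varphi$ of the supercuspidal support such that, for all $(M,\sigma)$, the function $\eta\mapsto\varphi(\sigma\eta)$ is regular on the torus $\Psi(M)$ of unramified characters of $M$.
\end{thm}

\begin{lem}[{cf.\ \cite{Che20}, \cite[Lem.~3.2]{Sch13}}]\label{ftau}
For each $\tau\in W_L$ there is an $f_\tau\in\ZZ$ with $f_\tau(\pi)=\tr(\tau|\LL(\pi))$ for all irreducible $\pi$. If $f_\tau(\pi)=f_\tau(\pi')$ for all $\tau$, then $\pi$ and $\pi'$ have the same supercuspidal support.
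\end{lem}

\begin{proof}
Write $\eta=\otimes_i(\eta_i\circ\det)$. By (L3), the trace of $\tau$ at the support $\sigma\eta$ is
$$
\sum_i\eta_i(\tau)\,|\tau|^{(1-n)/2}\tr(\tau|\rec(\sigma_i)).
$$
This is regular in $\eta$, so Theorem \ref{bernstein} provides $f_\tau$. The traces determine the semisimple representation $\LL(\pi)$, which determines the $\sigma_i$ by (L3).
\end{proof}

\section{Interpolation of traces}\label{traces}

\begin{prop}\label{fam}
Let $v\in\Sigma_0$ and $\tau\in W_{F_{\tilde v}}$. Then $f_\tau$ acts on $\hat S_\C$ as the element $\tr r^{\univ}(\tau)$ of $R_{\bar r}$.
\end{prop}

\begin{proof}
Fix $K$, and let $D$ be the endomorphism $f_\tau-\tr r^{\univ}(\tau)$ of $(\hat S_K)_\C$. We must show that $D=0$.

We start with classical forms. The spherical Hecke operators act by scalars on each summand $\pi_f^{K_pK^p}$ of \eqref{aut}. Hence $(S(K_pK^p,E)_\m)_\C$ is a sum of some of these summands, and $R_{\bar r}$ acts on each of them through a continuous homomorphism
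$$
\lambda:R_{\bar r}\longrightarrow\T(K_pK^p)_\m\longrightarrow\bar\Q_p.
$$
By Theorem \ref{classical}(1), the representations $\lambda\circ r^{\univ}$ and $r_\pi$ have the same trace at $\Frob_w$ for all $w$ above split places outside $\Sigma$. These $w$ have density one, so by Chebotarev's theorem the traces agree on $\Gal_F$. By \eqref{wd} and Theorem \ref{classical}(2),
$$
\lambda(\tr r^{\univ}(\tau))=\tr r_\pi(\tau)=\tr(\tau|\LL(\pi_v))=f_\tau(\pi_v).
$$
So $D$ kills $S(K_pK^p,E)_\m$ for every $K_p$.

Double coset operators and elements of $R_{\bar r}$ are continuous $E$-linear endomorphisms of $\hat S_K$, and $D$ is a finite $\C$-linear combination of such operators. Choose an $E$-basis $c_1,\ldots,c_s$ of the span of the coefficients. Then $D=\sum_iD_i\otimes c_i$, where each $D_i$ is a continuous endomorphism of $\hat S_K$. As the $c_i$ are linearly independent over $E$, each $D_i$ kills every $S(K_pK^p,E)_\m$. By \eqref{dense} we get $D_i=0$.
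\end{proof}

To lighten the notation we also write $\pi_{x,v}$ for its extension of scalars to $\C$ when the field is clear.

\begin{cor}\label{sq}
Let $x\in X_{\bar r}(E)$ and $v\in\Sigma_0$. For every $\tau\in W_{F_{\tilde v}}$, the element $f_\tau$ acts on $\hat S[\p_x]_\C$ by the scalar $f_\tau(\pi_{x,v})$. Every irreducible $H_v$-subquotient of $\hat S[\p_x]_\C$ has the same supercuspidal support as $\pi_{x,v}$.
\end{cor}

\begin{proof}
On the $\p_x$-torsion, $\tr r^{\univ}(\tau)$ acts by $\tr r_x(\tau)$. This equals $f_\tau(\pi_{x,v})$ by \eqref{wd} and \eqref{pix}. The action of $f_\tau$ passes to subquotients, so the second claim follows from Lemma \ref{ftau}.
\end{proof}

\section{Proof of the main result}\label{pf}

Put $\pi_x=\otimes_{v\in\Sigma_0}\pi_{x,v}$. Recall that taking $K$-invariants is exact on smooth representations in characteristic zero, and that every nonzero smooth representation has an irreducible subquotient.

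\begin{prop}\label{general}
Let $y=(x,\delta)\in Y(K^p,\bar r)(E)$ be any point. Then $(V_y)_\C$ has finite length. Its constituents have the form $\otimes_{v\in\Sigma_0}\pi_v$, where $\pi_v$ has the same supercuspidal support as $\pi_{x,v}$.
\end{prop}

\begin{proof}
By Lemma \ref{adm}, an irreducible subquotient of $(V_y)_\C$ is admissible, so it is a tensor product $\otimes_v\pi_v$ of irreducible representations \cite{Fla79}. Corollary \ref{sq} gives the supercuspidal support of each $\pi_v$. By (L1) this leaves finitely many possibilities, and we choose $K$ so small that all of them have nonzero $K$-invariants. Then every nonzero subquotient of $(V_y)_\C$ has nonzero $K$-invariants. Hence the length is at most $\dim_EV_y^K<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The restriction of $\epsilon$ to $W_{F_{\tilde v}}$ is $|\cdot|$. So by (L3), strong genericity says that the supercuspidal support of $\pi_{x,v}$ satisfies the hypothesis of (L2). Thus $\pi_{x,v}$ is the only irreducible representation with that support. By Proposition \ref{general}, $(V_y)_\C$ has finite length and all its constituents are isomorphic to $(\pi_x)_\C$.

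It follows that $V_y$ has finite length $m_y$, and $m_y\geq1$ by Lemma \ref{adm}. Let $Q$ be a constituent of $V_y$. Then $Q_\C$ contains $(\pi_x)_\C$, and hence contains $\pi_x$ as an $E[H]$-submodule. As an $E[H]$-module, $Q_\C$ is a direct sum of copies of $Q$. Projecting to a suitable copy gives a nonzero map $\pi_x\to Q$, which is an isomorphism because both sides are irreducible.
\end{proof}

\section{Removing the semisimplification}\label{ss}

Corollary \ref{sq} says that $f_\tau$ is a scalar on the whole of $\hat S[\p_x]_\C$, and so far we have used this only on constituents. We now show that it rules out self-extensions at strongly generic points.

We claim no novelty for the two local lemmas below. The first reflects the description of the Bernstein center by invariants of Langlands parameters, cf.\ \cite{HM18} and \cite{Dis20}. The second is a form of the Azumaya property of Hecke algebras, cf.\ \cite[\S3]{BD84}, and we prove it by the usual discriminant argument.

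\subsection{Two local lemmas}

We return to the notation of section \ref{llc}. Fix $(M,\sigma)$ such that $\pi=I(\sigma)$ is irreducible, and let $V$ be a smooth representation of $\GL_n(L)$ on which every $f_\tau$ acts by the scalar $f_\tau(\pi)$. For $z\in\ZZ$ and $\eta\in\Psi(M)$, let $z(\eta)$ be the value of $z$ at the support $\sigma\eta$. Let $e\in\ZZ$ be the idempotent which is $1$ on these supports and $0$ on all others.

\begin{lem}\label{center}
Every $z\in\ZZ$ acts on $V$ by the scalar $z(\pi)$.
\end{lem}

\begin{proof}
By Lemma \ref{ftau}, all irreducible subquotients of $V$ have support $\sigma$. So $(1-e)V$ has no irreducible subquotient, and is zero. It therefore suffices to show that the function $\eta\mapsto z(\eta)$ is a polynomial in the functions $\eta\mapsto f_\tau(\eta)$.

Let $I_L\subset W_L$ be the inertia group and $\Phi$ a Frobenius element. For $u\in\C^\times$ let $\mu(u)$ be the unramified character with $\Phi\mapsto u$. By (L3), the parameter of the support $\sigma\eta$ can be written as
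$$
\bigoplus_i\bigoplus_{j=1}^{m_i}\rho_i\otimes\mu(u_{ij}).
$$
Here the $\rho_i$ are fixed irreducible representations, no two of which are unramified twists of each other, and the $u_{ij}\in\C^\times$ are coordinates on the variety $\Psi(M)$. Since $W_L/I_L$ is cyclic, Clifford theory gives the following. The restriction $\rho_i|_{I_L}$ is a sum of pairwise non-isomorphic irreducible representations, say $d_i$ of them, which $\Phi$ permutes cyclically. Different $\rho_i$ have no $I_L$-constituent in common. Finally, $\rho_i\otimes\mu(\zeta)\simeq\rho_i$ whenever $\zeta^{d_i}=1$.

Consequently $z(\eta)$ is a Laurent polynomial in the $u_{ij}^{d_i}$, symmetric in $j$ for each $i$. By Newton's identities, applied to these variables and to their inverses, it is a polynomial in the power sums $\sum_ju_{ij}^b$ with $b\in d_i\Z$.

Fix such $i$ and $b$. The operator $\rho_i(\Phi^{-b})$ preserves each $I_L$-constituent of $\rho_i$. Apply Wedderburn's theorem to a finite quotient of $I_L$ through which all the $\rho_{i'}|_{I_L}$ factor. It gives an element $a=\sum_\gamma a_\gamma\gamma$ of $\C[I_L]$ with $\rho_i(a)=\rho_i(\Phi^{-b})$ and $\rho_{i'}(a)=0$ for $i'\neq i$. Then
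$$
\sum_\gamma a_\gamma f_{\Phi^b\gamma}(\eta)=\dim(\rho_i)\sum_ju_{ij}^b,
$$
so each of the power sums is a linear combination of the $f_\tau(\eta)$.
\end{proof}

\begin{lem}\label{azumaya}
Let $K_v\subset\GL_n(\OO_L)$ be an open subgroup with $\pi^{K_v}\neq0$. The map $\HH(K_v)\to\End_\C(\pi^{K_v})$ is surjective, and its kernel kills $V^{K_v}$.
\end{lem}

\begin{proof}
Surjectivity is Burnside's theorem, as $\pi^{K_v}$ is a simple module of finite dimension $d$.

Restriction of functions to $\GL_n(\OO_L)$ identifies all the spaces $I(\sigma\eta)^{K_v}$ with one space $\C^d$. On it, $h\in\HH(K_v)$ acts by a matrix $h(\eta)$ whose entries are regular in $\eta$. By (L1) and Theorem \ref{bernstein} there is a $\theta(h)\in e\ZZ$ with $\theta(h)(\eta)=\tr h(\eta)$. Choose $h_1,\ldots,h_{d^2}\in\HH(K_v)$ such that the $h_i(1)$ form a basis of $M_d(\C)$, and put
$$
\Gamma=\big(\theta(h_ih_j)\big)_{i,j},\qquad\Delta=\det\Gamma\in e\ZZ.
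$$
The trace form on $M_d(\C)$ is nondegenerate, so $\Delta(\eta)\neq0$ exactly when the $h_i(\eta)$ form a basis. In particular $\Delta(\pi)\neq0$.

Given $h\in\HH(K_v)$, let $z_i=\sum_j\adj(\Gamma)_{ij}\,\theta(hh_j)\in e\ZZ$, where $\adj$ denotes the adjugate matrix. Cramer's rule gives
$$
\Delta(\eta)h(\eta)=\sum_iz_i(\eta)h_i(\eta)
$$
whenever $\Delta(\eta)\neq0$, and hence for all $\eta$, because $\Psi(M)$ is irreducible. So the element $\Delta h-\sum_iz_ih_i$ of $\HH(K_v)$ kills every constituent of every $I(\sigma\eta)$. It kills all other irreducible smooth representations because $e$ does. By the separation lemma \cite[2.20]{BZ76}, an element of the Hecke algebra which kills all irreducible smooth representations is zero. Thus
$$
\Delta h=\sum_iz_ih_i.
$$
If $h$ kills $\pi^{K_v}$, then $z_i(\pi)=0$ for all $i$. By Lemma \ref{center}, $\Delta(\pi)h$ then acts as zero on $V^{K_v}$, and so does $h$.
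\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{semisimple}]
Let $V=\hat S[\p_x]_\C$. As in the proof of Theorem \ref{main}, each $\pi_{x,v}$ is an irreducible representation of the form $I(\sigma)$. By Corollary \ref{sq} the two lemmas apply to $V$ at each $v\in\Sigma_0$, and $\pi_{x,v}$ is the only possible irreducible $H_v$-subquotient of $V$. Choose $K=\prod_vK_v$ with $K_v\subset\GL_n(\OO_{F_{\tilde v}})$ and $\pi_{x,v}^{K_v}\neq0$. Taking invariants one place at a time, we see that
\begin{equation}\label{fixed}
\text{every nonzero $H$-subquotient of $V$ has nonzero $K$-invariants.}
\end{equation}

By Lemma \ref{azumaya}, $\otimes_v\HH(K_v)$ acts on $V^K$ through the matrix algebra $\otimes_v\End_\C(\pi_{x,v}^{K_v})$. So $V^K$ is a sum of simple submodules. The subrepresentation of $V$ generated by a simple submodule $P$ has $P$ as its space of $K$-invariants, so it is irreducible by \eqref{fixed}. The sum of these subrepresentations contains $V^K$, so it equals $V$, again by \eqref{fixed}. Each $P$ is isomorphic to $(\pi_x^K)_\C$, and therefore $V$ is a direct sum of copies of $(\pi_x)_\C$.

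As an $E[H]$-module, $V$ is then a direct sum of copies of $\pi_x$. The same holds for its submodules $\hat S[\p_x]$ and $V_y$.
\end{proof}

\end{document}
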